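\documentclass[aps,prl,reprint,nofootinbib]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the fluctuation tradeoff for geometric burst networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Species present in small numbers fluctuate, and one may ask whether mutual
regulation can quiet all the species of a reaction network at once. Yan,
Hilfinger, Vinnicombe, and Paulsson conjectured that it cannot when
degradation is linear and each production rate depends only on the other
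species. Anderson recently established this for geometrically distributed
bursts, in the form of a weighted inequality for the stationary Fano factors,
by extending an information-flow argument of Ripsman, Kell, and Hilfinger.

We give a much shorter proof of Anderson's inequality. For any positive trial
function $w$, the master operator $L^*$ satisfies $\E_\pi[L^*w/w]\ge0$ in the
stationary state $\pi$. When $w$ is a product of negative binomial weights
with the same means as $\pi$, this average is exactly the weighted sum of
excess Fano factors. The proof needs no conditional distributions or entropy
estimates, and it removes the growth condition on the rates. We also show that
equality holds only when every production rate is constant.
\end{abstract}

\maketitle

Random production and degradation events make the copy numbers of molecules
in a cell fluctuate. Feedback can reduce the fluctuations of one species, but
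the species that carry the feedback are produced and degraded at random too.
This leads to a basic question: \textit{can the components of a network
regulate one another so that all of them fluctuate less than they would
without regulation?}

The point of comparison is a single unregulated species. Its molecules have
mean lifetime $\tau_i$ and are made at a constant event rate, in independent
bursts of size $K_i$. In the usual model of gene expression the burst size is
geometric, and the stationary count $X_i$ is negative binomial
\cite{paulsson2000,shahrezaei2008}. Fluctuations are measured by the Fano
factor in the stationary distribution $\pi$,
\[
        F_{X_i}:=\frac{\Var_\pi(X_i)}{\E_\pi[X_i]}.
\]
For geometric bursts on $\{1,2,\dots\}$ with mean $\kappa_i$, the unregulated
value is $F_{X_i}=\kappa_i$. Unit births, $K_i\equiv1$, give the Poisson
value $1$.

In a network of $N$ species, the event rate of species $i$ becomes an
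arbitrary function $f_i\ge0$ of the vector $X_{-i}$ of the other counts:
\begin{align*}
        X_i&\longrightarrow X_i+K_i &&\text{at rate } f_i(X_{-i}),\\
        X_i&\longrightarrow X_i-1   &&\text{at rate } X_i/\tau_i.
\end{align*}
Yan, Hilfinger, Vinnicombe, and Paulsson \cite{yan2019} conjectured that
whenever one Fano factor is below its unregulated value, another is above.

Ripsman, Kell, and Hilfinger \cite{RKH2025} found an argument for unit
births. They bound each excess Fano factor from below by an information flow
and show that the flows sum to zero. Anderson \cite{anderson2026noise}
justified these steps on the infinite state space. In
Ref.~\cite{anderson2026burst}, the work closest to ours, he extended the
method to geometric bursts and showed by example that the conjecture fails
for some other burst laws. To our knowledge that is the only previous proof
for geometric bursts. It requires integrability estimates for $\log\pi$, an
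auxiliary generator for each marginal, log-sum inequalities for conditional
distributions, and the evaluation of a bilinear sum in the conditional
production rates.

Here we obtain the same theorem without any of those steps. We insert the
stationary law of the \emph{unregulated} network into the master equation of
the regulated one and average the relative error. A general inequality says
that this average is nonnegative, and a direct calculation identifies it with
the quantity in the theorem.

\emph{Model and assumptions.---}
The process $X$ is a continuous-time Markov chain on $S:=\Z_{\ge0}^N$. With
$p_{i,k}:=\Prob(K_i=k)$, its master equation is $dP_t/dt=L^*P_t$, where
\begin{align}
(L^*w)(x)
&=\sum_{i=1}^N f_i(x_{-i})
  \Bigl[\sum_{k=1}^{x_i}p_{i,k}\,w(x-ke_i)-w(x)\Bigr]\notag\\
&\quad+\sum_{i=1}^N\frac{(x_i+1)\,w(x+e_i)-x_i\,w(x)}{\tau_i}.
\label{eq:master}
\end{align}
We assume that the chain is irreducible, that it has a stationary
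distribution $\pi$ with finite second moments, and that the mean event rates
are positive and finite (Assumption~\ref{ass:standing} of the Supplemental
Material). We write
\[
        m_i:=\E_\pi[X_i],\qquad \mu_i:=\E_\pi[f_i(X_{-i})].
\]
Reference~\cite{anderson2026burst} assumes in addition that the total jump
rate grows at most linearly. We do not need this.

\emph{Geometric bursts.---}
From now on, for some $p_i\in(0,1]$,
\begin{equation}
        p_{i,k}=p_i(1-p_i)^{k-1}\quad(k\ge1),\qquad \kappa_i=1/p_i.
\label{eq:geometric}
\end{equation}
The value $p_i=1$ is allowed, with $0^0=1$. The following is Theorem~1 of
Ref.~\cite{anderson2026burst} with the growth condition removed.

\begin{theorem}[Geometric-burst tradeoff]
\label{thm:main}
Under Assumption~\ref{ass:standing} and the burst law \eqref{eq:geometric},
\begin{equation}
        \sum_{i=1}^N\frac{F_{X_i}-\kappa_i}{\tau_i\kappa_i}\ge0.
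\label{eq:tradeoff}
\end{equation}
In particular, if $F_{X_i}<\kappa_i$ for some $i$, then $F_{X_j}>\kappa_j$
for some $j\ne i$.
\end{theorem}

\emph{Proof mechanism.---}
The full proof is in Section~\ref{sec:S-proof} of the Supplemental Material.
It rests on two facts. The first is that, for a positive function $w$,
\begin{equation}
        \E_\pi\!\left[\frac{L^*w}{w}\right]\ge0.
\label{eq:trial}
\end{equation}
The left side is the mean of $r-1$ over the stationary flux of jumps, where
$r$ is the factor by which a jump changes $\pi/w$. Stationarity makes the
mean of $\log r$ vanish, and $r-1\ge\log r$. The second fact is that the
product $w$ of negative binomial laws with means $m_i$ and burst parameters
$p_i$ satisfies
\begin{equation}
        \frac{(L^*w)(x)}{w(x)}
        =\sum_{i=1}^N\frac{(f_i(x_{-i})-\mu_i)(x_i-m_i)}{m_i}.
\label{eq:residual}
\end{equation}
By the balance of the first two moments, the $i$th term has stationary mean
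$(F_{X_i}-\kappa_i)/(\tau_i\kappa_i)$. Thus \eqref{eq:trial} becomes
\eqref{eq:tradeoff}.

The ingredients are known, and we reprove each of them. Inequality
\eqref{eq:trial} is a form of the fact that the Donsker--Varadhan functional
vanishes at a stationary distribution \cite{DV1975,maes2007}. Behind
\eqref{eq:residual} is the fact that size biasing a negative binomial
variable adds an independent geometric variable to it; see
Ref.~\cite{arratia2019} for size biasing of compound Poisson laws. The moment
identities, and the cut balance from which we derive them, appear in
Ref.~\cite{anderson2026burst}; for unit births see also
Refs.~\cite{hilfinger2016,RKH2025}. The bound $\log r\le r-1$ is used in the
information-flow proofs as well, and truncation of test functions is used in
Ref.~\cite{anderson2026noise}. Our contribution is the observation that the
tradeoff is \eqref{eq:trial} for one explicit $w$.

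\emph{The case of equality.---}
The argument discards only the nonnegative quantity $r-1-\log r$, so it also
tells us when \eqref{eq:tradeoff} is tight.

\begin{theorem}[Strictness under regulation]
\label{thm:equality}
Under the hypotheses of Theorem~\ref{thm:main}, equality holds in
\eqref{eq:tradeoff} if and only if every $f_i$ is constant. Hence any
regulation at all forces $F_{X_j}>\kappa_j$ for some $j$.
\end{theorem}

This complement is proved in Section~\ref{sec:S-equality} and plays no part
in the proof of Theorem~\ref{thm:main}.

\emph{Discussion.---}
Inequality \eqref{eq:trial} holds for general jump processes, so the features
of the model enter through \eqref{eq:residual} and the moment identities.
Because $f_i$ does not depend on $x_i$, it factors out of the sum over burst
sizes in \eqref{eq:master}. Because the bursts are geometric and degradation
is linear, a single weight $w_i$ makes both the production term and the
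degradation term affine in $x_i$. The average in \eqref{eq:trial} therefore
involves only means and covariances.

The information-flow method yields something that ours does not: a lower
bound on each individual Fano factor in terms of the corresponding flow
\cite{RKH2025,anderson2026burst}. Our argument goes directly to the sum. It
would be interesting to know whether trial functions that are not products
give sharper tradeoffs for special topologies, such as the feedback rings
studied in Ref.~\cite{yan2019}.

\clearpage
\onecolumngrid
\section*{Supplemental Material: Proofs and Details}

\setcounter{secnumdepth}{2}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\thesubsection}{\thesection.\arabic{subsection}}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\renewcommand{\theassumption}{S\arabic{assumption}}
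\renewcommand{\theremark}{S\arabic{remark}}

Section~\ref{sec:S-proof} contains the whole proof of Theorem~\ref{thm:main}
and relies on no outside results beyond the standard convergence theorems for
sums. Section~\ref{sec:S-equality} proves Theorem~\ref{thm:equality}. Bursts
have the law \eqref{eq:geometric} throughout.

\section{Proof of the geometric-burst tradeoff}
\label{sec:S-proof}

\subsection{Standing assumptions and stationary flux}

\begin{assumption}[Standing hypotheses]
\label{ass:standing}
(A0) The chain is irreducible on $S$ and has a stationary distribution $\pi$,
so that $L^*\pi=0$.
(A1) $\E_\pi[X_i^2]<\infty$ for every $i$.
(A2) $0<\mu_i<\infty$ for every $i$.
\end{assumption}

These are conditions (A0)--(A2) of Ref.~\cite{anderson2026burst}.
Irreducibility gives $\pi>0$ on $S$. Let $q(x,y)$ be the jump rate from $x$
to $y$, with $q(x,x)=0$, and let $\Lambda(x):=\sum_y q(x,y)$. Then
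\[
        (L^*w)(y)=\sum_x w(x)q(x,y)-\Lambda(y)w(y).
\]
The stationary flux $J(x,y):=\pi(x)q(x,y)$ has finite total mass
$\E_\pi[\Lambda]=\sum_i(\mu_i+m_i/\tau_i)$. The equation $L^*\pi=0$ says that
the two marginals of $J$ agree. Hence
\begin{equation}
        \sum_{x,y}J(x,y)\,[\varphi(y)-\varphi(x)]=0
        \qquad\text{for every bounded }\varphi:S\to\mathbb R.
\label{eq:S-balance}
\end{equation}

\subsection{Moment identities}

\begin{lemma}[Mean and Fano factor]
\label{lem:moments}
For each $i$, the expectation $\E_\pi[f_i(X_{-i})X_i]$ is finite, and
\begin{equation}
        m_i=\tau_i\kappa_i\mu_i,
        \qquad
        \frac{F_{X_i}-\kappa_i}{\tau_i\kappa_i}
        =\frac{\Cov_\pi(f_i(X_{-i}),X_i)}{m_i}.
\label{eq:S-moments}
\end{equation}
\end{lemma}

\begin{proof}
Abbreviate $f_i(X_{-i})$ to $f_i$. For $n\ge1$, take
$\varphi(x)=\mathbf 1_{\{x_i\ge n\}}$ in \eqref{eq:S-balance}. Since
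$\Prob(K_i\ge k)=(1-p_i)^{k-1}$, we get
\[
        \frac{n}{\tau_i}\,\Prob_\pi(X_i=n)
        =\sum_{k=1}^n(1-p_i)^{k-1}\,
        \E_\pi\bigl[f_i\,\mathbf 1_{\{X_i=n-k\}}\bigr].
\]
Sum over $n$, first as it stands and then after multiplying by $n=(n-k)+k$.
All terms are nonnegative, $\sum_k(1-p_i)^{k-1}=\kappa_i$, and
$\sum_k k(1-p_i)^{k-1}=\kappa_i^2$. Therefore
\[
        \frac{m_i}{\tau_i}=\kappa_i\mu_i,
        \qquad
        \frac{\E_\pi[X_i^2]}{\tau_i}
        =\kappa_i\E_\pi[f_iX_i]+\kappa_i^2\mu_i.
\]
In particular $\E_\pi[f_iX_i]<\infty$. Dividing the second equation by the
first and subtracting $m_i$ gives
$F_{X_i}=\kappa_i+\Cov_\pi(f_i,X_i)/\mu_i$, and \eqref{eq:S-moments} follows.
\end{proof}

\subsection{The trial-function inequality}

\begin{lemma}[Trial-function inequality]
\label{lem:trial}
If $w:S\to(0,\infty)$ and $L^*w/w\in L^1(\pi)$, then $\E_\pi[L^*w/w]\ge0$.
\end{lemma}

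\begin{proof}
Put $h:=\pi/w$ and $r(x,y):=h(y)/h(x)$. Then
$J(x,y)\,r(x,y)=\pi(y)\,w(x)q(x,y)/w(y)$. Summing over all pairs $(x,y)$,
\begin{equation}
        \sum Jr=\E_\pi\!\left[\frac{L^*w}{w}+\Lambda\right]<\infty,
        \qquad\text{so}\qquad
        \E_\pi\!\left[\frac{L^*w}{w}\right]=\sum J\,(r-1).
\label{eq:S-ratio}
\end{equation}
For $M>1$, let $h_M:=\min\{M,\max\{h,1/M\}\}$ and
$r_M(x,y):=h_M(y)/h_M(x)$. The function $\log h_M$ is bounded, so
\eqref{eq:S-balance} gives $\sum J\log r_M=0$. Hence
\begin{equation}
        \sum J\,(r_M-1)=\sum J\,(r_M-1-\log r_M)\ge0.
\label{eq:S-truncated}
\end{equation}
Truncation preserves order and can only move a ratio toward $1$, so
$0<r_M\le\max\{1,r\}$. Also $r_M\to r$ pointwise as $M\to\infty$. By
dominated convergence, $\sum J\,(r-1)\ge0$.
\end{proof}

\subsection{Negative binomial weights and proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
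Let $w(x):=\prod_{i=1}^N w_i(x_i)$, where
\begin{equation}
        w_i(0)=1,\qquad
        (n+1)\,w_i(n+1)=\bigl[p_im_i+(1-p_i)n\bigr]\,w_i(n).
\label{eq:S-weights}
\end{equation}
These weights are positive because $m_i>0$. They also satisfy
\begin{equation}
        \sum_{k=1}^n p_{i,k}\,w_i(n-k)=\frac{n\,w_i(n)}{m_i},
        \qquad n\ge0,
\label{eq:S-sizebias}
\end{equation}
since both sides vanish at $n=0$ and obey the recursion
$c(n+1)=p_iw_i(n)+(1-p_i)c(n)$.

Use \eqref{eq:S-sizebias} in the production terms of \eqref{eq:master} and
\eqref{eq:S-weights} in the degradation terms. As $p_i/\tau_i=\mu_i/m_i$ by
Lemma~\ref{lem:moments}, we obtain
\[
        \frac{(L^*w)(x)}{w(x)}
        =\sum_{i=1}^N\left[f_i(x_{-i})\Bigl(\frac{x_i}{m_i}-1\Bigr)
          +\frac{p_i(m_i-x_i)}{\tau_i}\right]
        =\sum_{i=1}^N\frac{(f_i(x_{-i})-\mu_i)(x_i-m_i)}{m_i},
\]
which is \eqref{eq:residual}. This function is in $L^1(\pi)$ by
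Lemma~\ref{lem:moments}. Lemmas~\ref{lem:moments} and~\ref{lem:trial} now
give
\begin{equation}
        \sum_{i=1}^N\frac{F_{X_i}-\kappa_i}{\tau_i\kappa_i}
        =\sum_{i=1}^N\frac{\Cov_\pi(f_i(X_{-i}),X_i)}{m_i}
        =\E_\pi\!\left[\frac{L^*w}{w}\right]\ge0.
\label{eq:S-final}
\end{equation}
If one term on the left is negative, another must be positive, which is the
last assertion of the theorem.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} remains true without irreducibility. In
Lemma~\ref{lem:trial}, sum only over the support of $\pi$, which no jump can
leave. The two equalities in \eqref{eq:S-ratio} become
$\sum Jr\le\E_\pi[L^*w/w+\Lambda]$ and $\E_\pi[L^*w/w]\ge\sum J\,(r-1)$, and
the rest of the proof is unchanged.
\end{remark}

\section{Equality in the tradeoff}
\label{sec:S-equality}

We need to know that the right side of \eqref{eq:residual} vanishes
identically only for constant rates. This is where the lower bound $f_i\ge0$
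becomes decisive.

\begin{lemma}[Vanishing residual]
\label{lem:rigidity}
Let $u_i(n):=n-m_i$ with $m_i>0$, and let $g_1,\dots,g_N$ be real functions
on $\Z_{\ge0}^{N-1}$ that are bounded below. If
$\sum_i g_i(x_{-i})\,u_i(x_i)=0$ for all $x\in S$, then every $g_i$ is zero.
\end{lemma}

\begin{proof}
We use induction on $N$. For $N=1$, the function $g_1$ is a constant and
$u_1(0)\ne0$, so $g_1=0$.

Let $N\ge2$. Fix $j$ and integers $0\le a\le m_j<b$. Multiply the identity at
$x_j=a$ by $u_j(b)>0$, multiply the identity at $x_j=b$ by $-u_j(a)\ge0$, and
add. The $j$th term cancels. What remains is an identity of the same form in
$N-1$ variables, for the functions
\[
        u_j(b)\,g_i\big|_{x_j=a}-u_j(a)\,g_i\big|_{x_j=b},
        \qquad i\ne j.
\]
These are bounded below, so they vanish by induction. Taking first $a=0$ and
then general $a$ shows that
\[
        g_i=\frac{u_j(x_j)}{u_j(0)}\;g_i\big|_{x_j=0}
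        \qquad\text{for all }x_j\ge0\text{ and }i\ne j.
\]
Since $j$ was arbitrary, $g_i=c_i\prod_{j\ne i}u_j(x_j)$ for some constant
$c_i$. Letting all coordinates tend to infinity, the lower bound on $g_i$
forces $c_i\ge0$. The identity at $x=0$ gives $\sum_ic_i=0$. Hence every
$c_i$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
If every $f_i$ is constant, the covariances in \eqref{eq:S-final} vanish and
equality holds.

Conversely, suppose that equality holds. Take $w$ from \eqref{eq:S-weights},
and $h$ and $r$ as in Lemma~\ref{lem:trial}. Letting $M\to\infty$ in
\eqref{eq:S-truncated}, with dominated convergence on the left and Fatou's
lemma on the right, gives
\[
        0=\E_\pi\!\left[\frac{L^*w}{w}\right]
        \ge\sum J\,(r-1-\log r).
\]
Each term of the sum is nonnegative, so $r(x,y)=1$ whenever $q(x,y)>0$. By
irreducibility $h$ is constant. Thus $w$ is a multiple of $\pi$, and
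$L^*w=0$. By \eqref{eq:residual}, Lemma~\ref{lem:rigidity} applies to
$g_i=(f_i-\mu_i)/m_i$, and so $f_i\equiv\mu_i$ for every $i$.

Finally, if some $f_i$ is not constant, the sum in \eqref{eq:tradeoff} is
strictly positive, and so is at least one of its terms.
\end{proof}

\end{document}
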